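\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathscr M}
\newcommand{\I}{\mathscr I}
\newcommand{\U}{\mathscr U}
\newcommand{\E}{\mathscr E}
\newcommand{\Hm}{\mathscr H^1}
\newcommand{\esym}{\mathscr E^{\mathrm{sym}}}
\newcommand{\emob}{\mathscr E_{\text{\rm M\"ob}}}
\newcommand{\rtp}{r_{\mathrm{tp}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\seg}{seg}
\DeclareMathOperator{\crs}{cr}

\begin{document}
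\title{Menger curvature energies at and above the scale-invariant exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that round circles are the only minimizers of the symmetrized tangent-point energy for every $p\ge2$. This settles the last open entry in the table of knot-energetic properties drawn up by Strzelecki, Szuma\'nska and von der Mosel. We then extend the table to the scale-invariant exponents. All five critical energies are charge, strong, unknot-detecting and basic. Exactly one of them is tight, and that one is minimizable. Finally, we bound the stick number and the crossing number by integral Menger curvature $\M_p$ for all $p\ge3$. The bounds are linear for $p=3$. They are optimal up to constants, except for a logarithmic factor in the crossing number bound at $p=4$.

\medskip\noindent Mathematics Subject Classification (2020): 49Q10, 53A04, 57K10
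\end{abstract}

\section{Introduction}

A useful knot energy keeps the strands of a curve apart, limits the complexity of its knot type, and prefers the round circle to all other shapes. Strzelecki, Szuma\'nska and von der Mosel \cite{SSvdM} examined these requirements for five families of energies built from circumradii, which go back to Gonzalez and Maddocks \cite{GM}.

Let $\cC$ be the class of simple closed curves $\gamma\colon\R/\Z\to\R^3$ that are parametrized by arclength and pass through the origin. No further regularity is assumed. We write $\Gamma$ for the image of $\gamma$, and $|s-t|$ for the distance in $\R/\Z$. Let $\kappa(x,y,z)$ be the inverse circumradius of three distinct points, and let $\rtp(x,y)$ be the radius of the circle through $y$ that is tangent to $\Gamma$ at $x$. Integrating over $\Gamma$ with respect to length, one defines
\begin{gather*}
\M_p(\gamma)=\iiint\kappa^p,\qquad \I_p(\gamma)=\iint\sup_{z\in\Gamma}\kappa^p,\qquad \U_p(\gamma)=\int\sup_{y,z\in\Gamma}\kappa^p,\\
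\E_p(\gamma)=\iint \rtp(x,y)^{-p},\qquad \esym_p(\gamma)=\iint\big(\rtp(x,y)\,\rtp(y,x)\big)^{-p/2}.
\end{gather*}
All of these equal $(2\pi)^p$ on the circle of length one, and by \cite[Section 3]{SSvdM},
\begin{equation}\label{order}
\esym_p\le\E_p\le\I_p\le\U_p .
\end{equation}

\begin{definition}[see \cite{OH,SSvdM}]
An energy on $\cC$ is called
\emph{charge} if it tends to infinity along every sequence converging uniformly to a non-injective curve;
\emph{minimizable} if it attains its infimum in each tame knot class;
\emph{tight} if it tends to infinity whenever knotted subarcs of a fixed type lie in balls whose radii tend to zero;
\emph{strong} if each sublevel set meets only finitely many knot types;
\emph{unknot-detecting} if its infimum over non-trivial knots exceeds its infimum over unknots;
and \emph{basic} if round circles are its only minimizers.
\end{definition}

The energies $\M_3$, $\I_2$, $\U_1$, $\E_2$ and $\esym_2$ are scale-invariant. Below these critical exponents none of the five families is charge. Indeed, if two perpendicular straight strands pass through each other at the origin, then $\kappa\le C/\max(|x|,|y|,|z|)$ throughout the motion, so the energy stays bounded.

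Above the critical exponents, the main result of \cite{SSvdM} is a table which confirms all six properties for all five families, with five exceptions. It was left open whether $\M_p$ detects the unknot, and whether $\M_p$, $\I_p$, $\E_p$ and $\esym_p$ are basic. Since then, Blatt and Volkmann \cite[Corollary 5.12]{V} have shown that $\E_p$ is basic, and so is $\I_p$ by \eqref{order}. D\"ohrer and Dohmen \cite{DD} extended this to generalized tangent-point energies. Very recently, Dohmen and Scholtes \cite{DS} proved that
\begin{equation}\label{DS}
\M_2\ge 4\pi^2L\quad\text{for every embedded $C^1$-loop of length $L$,}
\end{equation}
and deduced that $\M_p$ is basic and unknot-detecting for $p>3$. The remaining entry concerns the smallest energy in \eqref{order}.

\begin{theorem}[\textbf{Circles minimize}]\label{thm:basic}
For all $p\ge2$ and $\gamma\in\cC$ one has $\esym_p(\gamma)\ge(2\pi)^p$, with equality only for round circles.
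\end{theorem}

The proof works in every $\R^n$, and by \eqref{order} it recovers the corresponding statements for $\E_p$, $\I_p$ and $\U_p$. On planar convex curves, $\esym_2$ is a multiple of a M\"obius invariant energy studied by O'Hara and Solanes \cite{OS}, where that special case can be found.

The scale-invariant energies are posed as an open problem in \cite[Section 1.1]{SSvdM}. The $C^{1,\alpha}$-estimates on which that paper rests are not available for them.

\begin{theorem}[\textbf{The critical table}]\label{thm:table}
The scale-invariant energies have the following properties.
\begin{center}\upshape
\begin{tabular}{c||c|c|c|c|c}
 & $\M_3$ & $\I_2$ & $\U_1$ & $\E_2$ & $\esym_2$\\ \hline
charge & Yes & Yes & Yes & Yes & Yes\\
minimizable & ? & ? & Yes & ? & ?\\
tight & No & No & Yes & No$^*$ & No$^*$\\
strong & Yes & Yes & Yes & Yes & Yes\\
unknot-detecting & Yes & Yes$^*$ & Yes$^*$ & Yes$^*$ & Yes$^*$\\
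basic & Yes & Yes$^*$ & Yes$^*$ & Yes$^*$ & Yes
\end{tabular}
\end{center}
\end{theorem}

The starred entries follow from \cite[Section 3]{SSvdM}, \cite{V} and \cite{BRSV}. The last of these papers studies scale-invariant tangent-point energies in depth, and our results for $\E_2$ overlap with it. It was also known that finite $\M_3$ excludes double points \cite{SvdM13}, and that curves with finite $\U_1$ are embedded and of class $W^{2,1}$ \cite{SvdM07}.

Our third result concerns the stick number $\seg[\gamma]$ and the crossing number $\crs[\gamma]$ of the knot type of $\gamma$. If $\M_p(\gamma)\le E$, then \cite[Section 4]{SSvdM} gives $\seg[\gamma]\le CE^{1/(p-3)}$ for $p>3$. For $p>12$ it also bounds the average crossing number, and hence $\crs[\gamma]$, by $CE^{4/(3(p-3))}$. The authors ask for sharp bounds, particularly in the scale-invariant case.

\begin{theorem}[\textbf{Stick and crossing numbers}]\label{thm:cr}
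Let $p\ge3$ and $E\ge2$. Every $\gamma\in\cC$ with $\M_p(\gamma)\le E$ is tame and satisfies
\[
\seg[\gamma]\le C_pE^{1/(p-2)},\qquad
\crs[\gamma]\le C_p\cdot\begin{cases}
E^{1/(p-2)} & \text{if } 3\le p<4,\\
(E\log E)^{1/2} & \text{if } p=4,\\
E^{2/p} & \text{if } 4<p<6,\\
(E/\log E)^{1/3} & \text{if } p=6,\\
E^{4/(3(p-2))} & \text{if } p>6.
\end{cases}
\]
Each of these bounds is attained up to a constant factor along a sequence with $E\to\infty$, with one exception: for the crossing number at $p=4$ our examples give $E^{1/2}$.
\end{theorem}

For $p=3$ this is the counterpart of the linear bound of Freedman, He and Wang \cite{FHW} for the M\"obius energy. As $p\to\infty$, the exponent approaches that of the four-thirds law for ropelength \cite{BS}.

Section~\ref{sec:2} treats self-repulsion and pulling tight. Section~\ref{sec:3} proves Theorem~\ref{thm:basic} and completes the table. Section~\ref{sec:4}, which does not depend on Section~\ref{sec:3}, contains the proof of Theorem~\ref{thm:cr}.

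\subsection{Open problems}
We have not been able to decide whether the four critical energies that fail to be tight are minimizable. This resembles the open existence problem for the M\"obius energy on composite knots. We also do not know whether the logarithm at $p=4$ is needed. Finally, Theorem~\ref{thm:cr} bounds the crossing number of the knot type. We make no claim about the average crossing number of the curve itself.

\section{Charge and tight}\label{sec:2}

Balls $B(x,r)$ are closed. We write $A\lesssim B$ for $A\le CB$ with $C$ depending at most on $p$, and $A\approx B$ for $A\lesssim B\lesssim A$. The line through $x$ and $y$ is denoted by $xy$.

Let $\Delta=(x,y,z)$ be a triple of distinct points with diameter $D$, and let $h$ be the smallest height of the triangle it spans. Then
\begin{equation}\label{kappa}
\kappa(x,y,z)=\frac{2\dist(z,xy)}{|z-x|\,|z-y|},\qquad \frac{2h}{D^2}\le\kappa\le\frac2D .
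\end{equation}
Fix $\eps=10^{-9}$ and call $\Delta$ \emph{fat} if $h\ge\eps D$. Since $hD$ is twice the area,
\begin{equation}\label{thin}
\dist(z,xy)\le\eps D^2/|x-y|\qquad\text{if $\Delta$ is not fat.}
\end{equation}
Let $U(\Delta)$ be the product of the three balls of radius $h/100$ around $x,y,z$.

\begin{lemma}[\textbf{Triangles cost energy}]\label{lem:cost}
If $\Delta\in\Gamma^3$, then $\kappa\ge h/(4D^2)$ on $U(\Delta)$, and the integral of $\kappa^p$ over $U(\Delta)\cap\Gamma^3$ is $\gtrsim h^{3+p}D^{-2p}$. For a fat triple it is $\gtrsim D^{3-p}$.
\end{lemma}
\begin{proof}
The number $h/2$ is the least radius of a tube around a line that contains the three points. Hence triples in $U(\Delta)$ have smallest height at least $h/2$ and diameter at most $2D$, and \eqref{kappa} applies. Each of the three balls contains a piece of $\Gamma$ of length at least $h/100$.
\end{proof}

The next two lemmas produce fat triples from topological information.

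\begin{lemma}[\textbf{No bypass}]\label{lem:bypass}
Let $\alpha$ be a compact arc and $z\notin\alpha$, and suppose that $\alpha\cup\{z\}$ contains no fat triple. If $a,b\in\alpha$ and $\frac12\le|a-z|/|b-z|\le2$, then $\angle azb<1/10$.
\end{lemma}
\begin{proof}
Let $z=0$. If $x,y\in\alpha$ and $\frac14\le|x|/|y|\le4$, then \eqref{thin} shows that $x$ makes an angle less than $8\eps$ with $y$ or with $-y$. The non-empty sets among $\alpha_j=\{x\in\alpha:2^j\le|x|\le2^{j+1}\}$ have consecutive indices. Pick $x_j\in\alpha_j$, and choose $v_j=\pm x_j$ so that consecutive vectors $v_j$ make angles less than $8\eps$. The sign of $x\cdot v_j$ is continuous on $\alpha_j$, and it agrees with the sign of $x\cdot v_{j+1}$ on $\alpha_j\cap\alpha_{j+1}$. These signs define a continuous, hence constant, function on $\alpha$. As $a$ and $b$ lie in equal or consecutive sets $\alpha_j$, their angle is less than $24\eps$.
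\end{proof}

\begin{lemma}[\textbf{Finding fat triples}]\label{lem:fat}
Let $\gamma\in\cC$.
\begin{enumerate}
\item[\rm(i)] $\Gamma$ contains a fat triple.
\item[\rm(ii)] Let $x,y\in\Gamma$ and $t=|x-y|>0$. If $\Gamma\cap B(x,4t)$ contains no fat triple, then one of the two arcs from $x$ to $y$ lies in $B(x,4t)$.
\item[\rm(iii)] If three disjoint arcs in a shell $\{r\le|z-o|\le8r\}$ each join its two boundary spheres, then their union contains a fat triple.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $a,b$ realize the diameter of $\Gamma$, and choose $z$ equidistant from them on one of the two arcs between them. Then $\angle azb\ge\pi/3$. Apply Lemma~\ref{lem:bypass} to the other arc.

(ii) By (i), $\Gamma$ leaves $B(x,4t)$. Follow it from $x$ in both directions up to the first points $a,b$ on the boundary sphere. This gives arcs $\alpha_a,\alpha_b$ that meet only in $x$. If $|a-b|<4t$, some $z\in\alpha_b\setminus\{x\}$ satisfies $|z-a|=|z-x|\le|x-a|$. Then $\angle xza\ge\pi/3$, contrary to Lemma~\ref{lem:bypass} for $\alpha_a$. So $|a-b|\ge4t$. If $y\notin\alpha_a\cup\alpha_b$, then $|a-y|,|b-y|\in[3t,5t]$, and Lemma~\ref{lem:bypass} gives the contradiction $|a-b|\le2t+5t/10$.

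(iii) Let the arc $\alpha_i$ have inner endpoint $a_i$ and outer endpoint $b_i$. If the $b_i$ have mutual distances at least $4r$, they form a fat triple by \eqref{kappa}, since their circumradius is at most $8r$. Otherwise we may assume $|b_1-b_2|<4r$. Then $a_2$ is closer to $a_1$ than to $b_1$, and the opposite holds for $b_2$. So some $z\in\alpha_2$ is equidistant from $a_1$ and $b_1$. Since $|z-a_1|\le9r$ and $|a_1-b_1|\ge7r$, we have $\angle a_1zb_1\ge7/9$. Apply Lemma~\ref{lem:bypass} to $\alpha_1$.
\end{proof}

\begin{proposition}[\textbf{Distortion bound}]\label{prop:dist}
Suppose that $\M_3(\gamma)\le E$ or $\esym_2(\gamma)\le E$. Then every subarc $\alpha$ satisfies $\Hm(\alpha)\lesssim(1+E)\diam\alpha$, and
\[
|s-t|\le C\exp(CE)\,|\gamma(s)-\gamma(t)|\qquad\text{for all } s,t.
\]
In particular, $\M_3$, $\esym_2$, $\E_2$ and $\I_2$ are charge.
\end{proposition}
\begin{proof}
\emph{Step 1. Plane sections.} Give the planes $H=\{z:n\cdot z=q\}$ the product measure of $(n,q)\in S^2\times\R$. We need the following formula of the type studied by Pohl \cite{Pohl}:
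\begin{equation}\label{planes}
\int\sum_{x\ne y\in\Gamma\cap H}\frac{1}{|x-y|}\,dH\le\frac\pi4\,\esym_2(\gamma).
\end{equation}
Write $\gamma(t)-\gamma(s)=r\phi$ with $|\phi|=1$, and let $A,B$ be the components of $\gamma'(s),\gamma'(t)$ orthogonal to $\phi$. The two tangent-point radii are $r/(2|A|)$ and $r/(2|B|)$, so that
\begin{equation}\label{AB}
\esym_2(\gamma)=4\iint\frac{|A||B|}{r^2}\,ds\,dt.
\end{equation}
Let $n$ run through the unit circle in $\phi^\perp$, and put $q=n\cdot\gamma(s)$. Then
\[
\phi\cdot dn=(n\cdot A\,ds-n\cdot B\,dt)/r,\qquad dq=n\cdot A\,ds+\gamma(s)\cdot dn.
\]
So the locally Lipschitz map $(s,t,n)\mapsto(n,q)$ has Jacobian $|n\cdot A||n\cdot B|/r$. Its integral over $n$ is at most $\pi|A||B|/r$, and the area formula gives \eqref{planes}.

\emph{Step 2. Length and diameter.} Let $\alpha$ have length $L$ and diameter $D$. Consider $\esym_2$ first, and put $N(H)=\#(\alpha\cap H)$. Crofton's formula gives $\int N\,dH=2\pi L$, and the planes meeting $\alpha$ have measure at most $4\pi D$. Since $N\le1+N(N-1)$, \eqref{planes} yields $2\pi L\le4\pi D+\frac\pi4DE$.

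For $\M_3$ we use Jones's theorem \cite{Jones} (see \cite{Ok} for $\R^n$), which states that
\[
L\lesssim D+\sum_{\ell(Q)\le D}\beta(Q)^2\ell(Q).
\]
Here $Q$ runs over the dyadic cubes, $\ell(Q)$ is the side length, and $\beta(Q)\ell(Q)$ is the least radius of a tube containing $\alpha\cap3Q$. If $\beta(Q)>0$, take two points realizing the diameter of the closure of $\alpha\cap3Q$, and a third point of this set farthest from the line through them. This triple has $h\ge\beta(Q)\ell(Q)$. By Lemma~\ref{lem:cost} and bounded overlap, $\sum_{\ell(Q)=\ell}\beta(Q)^6\lesssim E$ for each $\ell$. For $\ell\le D$, at most $CL/\ell$ of these terms are non-zero. H\"older's inequality gives
\[
L\lesssim D+\sum_{\ell\le D}\ell\,(L/\ell)^{2/3}E^{1/3}\lesssim D+L^{2/3}(DE)^{1/3},
\]
and hence $L\lesssim(1+E)D$.

\emph{Step 3. Counting shells.} Let $x\neq y$ be points of $\Gamma$ and $\tau=|x-y|$. Suppose that both arcs between them leave $B(x,16^k\tau)$. Put $r_j=2\cdot16^j\tau$ for $0\le j<k$. Each shell $\{r_j\le|z-x|\le8r_j\}$ is crossed by four disjoint subarcs. By Lemma~\ref{lem:fat}(iii), each shell contains a fat triple $\Delta_j$. The sets $U(\Delta_j)$ are disjoint, so $k\lesssim\M_3(\gamma)$.

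Also, two of the outer endpoints in the $j$-th shell subtend an angle of at most $2\pi/3$ at $x$. Let $n_j$ be the bisecting unit vector. Every plane with $|n-n_j|<1/8$ and $r_j<q-n\cdot x<3r_j$ meets both corresponding subarcs, in points at distance at most $16r_j$. These sets of planes are disjoint for different $j$ and have measure $\approx r_j$. So \eqref{planes} gives $k\lesssim\esym_2(\gamma)$.

In both cases, one of the arcs from $x$ to $y$ has diameter at most $C\exp(CE)\tau$, and Step~2 bounds its length. The resulting estimate passes to uniform limits. Together with \eqref{order}, this proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:U}
The energy $\U_1$ is charge, minimizable, tight and strong.
\end{proposition}
\begin{proof}
Let $\U_1(\gamma)\le E$, and put $K(z)=\sup_{x,y}\kappa(x,y,z)$. Fix $x=\gamma(s)$ and $y,y'\in\Gamma\cap B(x,r)\setminus\{x\}$. For $z=\gamma(s+\sigma)$ with $0<\sigma<1$, the law of sines gives
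\[
\sin\angle yxy'\le\sin\angle yxz+\sin\angle zxy'\le\tfrac12\big(|y-z|+|y'-z|\big)K(z)\le(r+\sigma)K(z).
\]
Dividing by $r+\sigma$ and integrating over $\sigma$, we obtain
\[
\sin\angle yxy'\le\omega(r):=E/\log(1+1/r).
\]
Hence the angle between any two chords of $\Gamma\cap B(x,r/2)$ has sine at most $2\omega(r)$.

Let $r<1$ be so small that $\omega(r)\le1/4$, and let $v$ be the unit direction of one of these chords. Then $z\mapsto v\cdot z$ is injective on $\Gamma\cap B(x,r/2)$. So it is monotone, say increasing, along $\alpha=\gamma([s-r/2,s+r/2])$. Tangents are limits of chord directions, so $|\gamma'-v|\le4\omega(r)$ and $\gamma'\cdot v\ge1/2$ almost everywhere on $\alpha$.

The first inequality shows that $\gamma\in C^1$, and that $\gamma'$ has a modulus of continuity depending only on $E$. The second, combined with injectivity, shows that $\Gamma\cap B(x,r/4)\subset\alpha$. Therefore
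\[
|\gamma(s)-\gamma(t)|\ge\min\{r/4,|s-t|/2\}.
\]
Thus every sequence of bounded energy has a subsequence converging in $C^1$ to a curve in $\cC$. Moreover $\U_1$ is lower semicontinuous along it, by Fatou's lemma, because $K$ is a supremum of continuous expressions. The four properties now follow from the stability of knot type under $C^1$-convergence, exactly as in the proof of \cite[Theorem 2.1]{SSvdM}. That proof uses its H\"older bound only to extract such subsequences.
\end{proof}

\begin{proposition}\label{prop:nottight}
None of $\M_3$, $\I_2$, $\E_2$, $\esym_2$ is tight.
\end{proposition}
\begin{proof}
By scale invariance we may ignore the length constraint. Take a smooth simple loop $\Gamma_0$ that meets $B(0,1)$ exactly in a diameter. Take also a smooth knotted arc in $B(0,1)$ that agrees with this diameter near its ends. For $\lambda<1/4$, replace $\Gamma_0\cap B(0,\lambda)$ by the knotted arc scaled by $\lambda$. For points of the new loop with $|x|\le|y|\le|z|$, we claim that
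\[
\kappa(x,y,z)\le C+\frac{C\lambda\,\mathbf 1_{\{|x|\le\lambda\}}}{(\lambda+|y|)(\lambda+|z|)},
\]
with $C$ independent of $\lambda$. If $|x|>\lambda$, all three points lie on $\Gamma_0$. Let $|x|\le\lambda$. If $|z|\le4\lambda$, then $\kappa\le C/\lambda$ by scaling. If $|z|>4\lambda$ and either $|y|\le2\lambda$ or $|z|\ge1$, use $\kappa\le2/|z-x|$. In the remaining case $y$ and $z$ lie on the diameter, so $\dist(x,yz)\le\lambda$, and \eqref{kappa} proves the claim.

The last fraction does not decrease if any two of the three points are used in its denominator. For $q=2,3$, the integral of $(\lambda+|y|)^{-q}$ over the loop is at most $C\lambda^{1-q}$. So $\I_2$ and $\M_3$ stay bounded as $\lambda\to0$. By \eqref{order}, so do $\E_2$ and $\esym_2$.
\end{proof}

\section{Basic, strong, and unknot-detecting}\label{sec:3}

The key quantity for Theorem~\ref{thm:basic} is the mean chord length
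\[
m(w)=\int_0^1|\gamma(s+w)-\gamma(s)|\,ds,\qquad 0\le w\le1.
\]
Chord averages were applied to knot energies by Abrams et al.\ \cite{ACFGH}, and derivatives of the chord direction appear in \cite{V,DD}. We combine the two by differentiating $m$ twice.

\begin{lemma}[\textbf{The mean chord angle}]\label{lem:psi}
For each $\gamma\in\cC$ there is a continuous function $\psi\colon[0,1]\to[0,\pi]$, locally Lipschitz in $(0,1)$, such that $m'=\cos\psi$, $\psi(0)=0$, $\psi(1)=\pi$, and
\[
4\int_0^1\psi'(w)^2\,dw\le\esym_2(\gamma).
\]
\end{lemma}
\begin{proof}
Use the notation of \eqref{AB} with $t=s+w$, and put $u=\gamma'(s)\cdot\phi$ and $v=\gamma'(s+w)\cdot\phi$. Then $|A|^2=1-u^2$ and $|B|^2=1-v^2$. In the variables $(s,w)$ we have, almost everywhere,
\[
\partial_sr=v-u,\qquad\partial_wr=v,\qquad\partial_wu=A\cdot B/r .
\]
Since $r$ is periodic in $s$, the functions $u$ and $v$ have the same mean
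\[
g(w):=\int_0^1u\,ds=\int_0^1v\,ds.
\]
Thus $m'=g$. On compact subintervals of $(0,1)$ the function $u$ is Lipschitz in $w$, uniformly in $s$. So $g$ is locally Lipschitz, and $g'=\int_0^1A\cdot B/r\,ds$. Dominated convergence gives $g(0+)=1$ and $g(1-)=-1$.

Moreover $|g|<1$ in $(0,1)$. Otherwise $\gamma'(s+w)=\gamma'(s)$ for almost all $s$. The vector $\gamma(s+w)-\gamma(s)$ would then be constant with mean zero, contrary to injectivity.

By Jensen's inequality,
\begin{equation}\label{jensen}
\int_0^1|A||B|\,ds\le1-\frac12\int_0^1(u^2+v^2)\,ds\le1-g^2 .
\end{equation}
Put $F(w)=\int_0^1|A||B|r^{-2}\,ds$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
g'^2\le F\int_0^1|A||B|\,ds\le(1-g^2)F .
\end{equation}
So $\psi=\arccos g$ satisfies $\psi'^2\le F$. It remains to integrate and use \eqref{AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
By H\"older's inequality it suffices to treat $p=2$. Lemma~\ref{lem:psi} gives
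\[
\esym_2(\gamma)\ge4\int_0^1\psi'^2\,dw\ge4\big(\psi(1)-\psi(0)\big)^2=4\pi^2 .
\]
If equality holds, then $\psi(w)=\pi w$ and $F=\pi^2$ almost everywhere. So \eqref{CS} and \eqref{jensen} are equalities for almost every $w$, which forces $v=\cos\pi w$ almost everywhere. Integrating $\partial_wr=v$ gives $|\gamma(s+w)-\gamma(s)|=\pi^{-1}\sin\pi w$ for all $s$ and $w$. Thus $\Gamma$ is isometric, and hence congruent, to a round circle.
\end{proof}

\begin{corollary}\label{cor:strong}
The energies $\esym_2$, $\E_2$ and $\I_2$ are strong.
\end{corollary}
\begin{proof}
Let $\esym_2(\gamma)\le E$, and let $\Lambda=C\exp(CE)$ be the constant in Proposition~\ref{prop:dist}. For $w\le1/2$ we have $r^{-2}-w^{-2}\le2\Lambda^2(w-r)w^{-3}$, and also $w-m(w)\le\frac12\int_0^w\psi^2$. By Fubini's theorem and Hardy's inequality, the M\"obius energy satisfies
\[
\emob(\gamma)=2\int_0^{1/2}\!\!\int_0^1\Big(\frac1{r^2}-\frac1{w^2}\Big)ds\,dw
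\le\Lambda^2\int_0^{1/2}\frac{\psi^2}{w^2}\,dw\le4\Lambda^2\int_0^1\psi'^2\,dw\le\Lambda^2E .
\]
Curves of finite M\"obius energy are tame, and only finitely many knot types occur below each level \cite[Sections 3 and 4]{FHW}. Now use \eqref{order}.
\end{proof}

The inequality \eqref{DS} assumes $C^1$-regularity. As pointed out in \cite{DS}, this is the obstacle to treating $p=3$. We remove it with the polygons constructed in Proposition~\ref{prop:poly} below.

\begin{proposition}\label{prop:M3}
The energy $\M_3$ is basic and unknot-detecting.
\end{proposition}
\begin{proof}
\emph{Step 1. Continuity of $\M_2$.} Let $f_k\to f$ in $W^{1,2}(\R/\Z,\R^3)$, where the $f_k$ are uniformly bi-Lipschitz. We claim that the $\M_2$-energies of the images converge. The argument uses an idea of Melnikov and Verdera \cite{MV}. By omitting the largest gap, write a triple of parameters as $(s-b,s,s+a)$ with $0<a,b\le1-a-b$, and put
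\[
Tf(s,a,b)=\frac1{a+b}\Big(\frac{f(s+a)-f(s)}a-\frac{f(s)-f(s-b)}b\Big).
\]
By the law of sines, the curvature $\kappa$ of the corresponding triple on $f_k$ is at most $C|Tf_k|$, with $C$ independent of $k$. On the Fourier mode of $f'$ with frequency $\xi\ne0$, the operator $T$ acts by the multiplier
\[
\frac1{a+b}\Big(\frac{e^{i\xi a}-1}{i\xi a}-\frac{1-e^{-i\xi b}}{i\xi b}\Big).
\]
Its norm in $L^2((0,\infty)^2,da\,db)$ is finite, and is independent of $\xi$ by scaling. So $\|Tf\|_2\le C\|f'\|_2$, and $Tf_k\to Tf$ in $L^2$. The claim follows from the generalized dominated convergence theorem, applied along subsequences on which $f_k'\to f'$ almost everywhere.

\emph{Step 2. If $\M_3(\gamma)<\infty$, then $\M_2(\gamma)\ge4\pi^2$.} Fine mollifications of a simple polygon are uniformly bi-Lipschitz. So Step~1 extends \eqref{DS} to simple polygons.

Apply Proposition~\ref{prop:poly} with the function $d$ from \eqref{d}. Parametrize the resulting polygons $P_k$ as piecewise affine interpolants $f_k$ of $\gamma$. By (P1) and Proposition~\ref{prop:dist}, their speeds are bounded below and their meshes tend to zero. In particular $f_k\to\gamma$ in $W^{1,2}$.

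The $f_k$ are uniformly bi-Lipschitz. For points on equal or adjacent edges this follows from the angle bound in (P2). For points on non-adjacent edges $e,e'$, (P1) and (P2) give
\[
|\gamma(s)-\gamma(t)|\le|f_k(s)-f_k(t)|+C(|e|+|e'|)\le C|f_k(s)-f_k(t)|,
\]
and $\gamma$ is bi-Lipschitz. So Step~1 applies again.

\emph{Step 3. Almost minimizers.} By Step~2, every curve of finite energy satisfies
\begin{equation}\label{stab}
\iiint(\kappa-2\pi)^2(\kappa+\pi)=\M_3-3\pi\M_2+4\pi^3\le\M_3-8\pi^3 .
\end{equation}
Thus $\M_3\ge8\pi^3$. Let $\M_3(\gamma_k)\to8\pi^3$. By Proposition~\ref{prop:dist}, a subsequence converges uniformly to a bi-Lipschitz loop $\gamma$ of length $L\le1$. By \eqref{stab}, Fatou's lemma and continuity, $\kappa\equiv2\pi$ on $\gamma$. Hence $\esym_2(\gamma)=4\pi^2L^2$. Theorem~\ref{thm:basic} and scale invariance show that $\gamma$ is a round circle. Taking a constant sequence, we see that $\M_3$ is basic.

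Put $D_0=\eps/(16\pi)$. If a fat triple $\Delta$ has diameter at most $D_0$, then $\kappa\ge4\pi$ on $U(\Delta)$. There the integrand in \eqref{stab} is at least $\kappa^3/4$. By Lemma~\ref{lem:cost}, $\gamma_k$ therefore has no such triple for large $k$.

Proposition~\ref{prop:poly} with $d\equiv D_0$ now makes $\gamma_k$ isotopic to an inscribed polygon whose edges have length at least $D_0/4000$. Along a further subsequence, the number of vertices is constant and the vertices converge to distinct, cyclically ordered points of the circle $\gamma$. The limit polygon is planar and convex, so these $\gamma_k$ are eventually unknotted. Hence no sequence of non-trivial knots has energy tending to $8\pi^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:table}]
The first three rows are Propositions \ref{prop:dist}--\ref{prop:nottight}. The fourth row follows from Theorem~\ref{thm:cr}, Proposition~\ref{prop:U} and Corollary~\ref{cor:strong}. The last two rows follow from Proposition~\ref{prop:M3}, Theorem~\ref{thm:basic} with \eqref{order}, and the starred results of \cite[Section 3]{SSvdM}.
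\end{proof}

\section{Polygonal models and sharp crossing number bounds}\label{sec:4}

The polygons in \cite{SSvdM} are built at a single scale, dictated by the energy. We let the edge length follow the distance to the fat triples instead. The isotopy comes from an iteration in the manner of Reifenberg \cite{Reif}.

For an edge $e$ of a polygon inscribed in $\gamma$, let $|e|$ be its length, $x_e$ its initial vertex, and $\alpha_e$ the corresponding arc of $\Gamma$.

\begin{proposition}[\textbf{Polygonal models}]\label{prop:poly}
Let $\gamma\in\cC$, and let $d\colon\R^3\to(0,\infty)$ be $1$-Lipschitz. Suppose that for each $x\in\Gamma$ the set $\Gamma\cap B(x,d(x)/10)$ contains no fat triple. Put $\rho=d/1000$, $\lambda_k=(2/3)^k$ and $\rho_k=\min\{\rho,\lambda_k\}$. Then there are simple inscribed polygons $P_0,P_1,\dots$ such that $P_0$ is ambient isotopic to $\Gamma$ and the edges of $P_k$ satisfy:
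\begin{enumerate}
\item[\rm(P1)] $\alpha_e\subset B(x_e,4|e|)$, and $\rho_k(y)/4\le|e|\le3\rho_k(y)$ for all $y\in e\cup\alpha_e$;
\item[\rm(P2)] $\dist(e,e')\ge|e|/200$ if $e,e'$ are distinct and not adjacent, and adjacent edges enclose an angle of at least $1/200$.
\end{enumerate}
For $k=0$, {\rm(P1)} also holds with $\rho$ in place of $\rho_0$.
\end{proposition}
\begin{proof}
\emph{Step 1. The first polygon.} Start at $x_0=\gamma(0)$. As long as the remaining arc from $x_j$ to $x_0$ leaves $B(x_j,\rho(x_j))$, let $x_{j+1}$ be its first point on the boundary of that ball. This process stops at some $x_m$. Discard $x_m$ if $|x_m-x_0|<\rho(x_m)/2$. The resulting polygon $P_0$ satisfies
\[
\rho(x_e)/3\le|e|\le2\rho(x_e),\qquad\alpha_e\subset B(x_e,3\rho(x_e)).
\]
By Lemma~\ref{lem:fat}(i), $\Gamma$ lies in none of the balls $B(x,100\rho(x))$ with $x\in\Gamma$. So $P_0$ has at least four edges.

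Let $\alpha$ be a subarc of some $\alpha_e$, with endpoints $x,y$, and let $t=|x-y|$. Then $B(x,4t)\subset B(x_e,27\rho(x_e))$. The complementary arc cannot lie in this ball, so Lemma~\ref{lem:fat}(ii) gives $\alpha\subset B(x,4t)$. By \eqref{thin} and the intermediate value theorem,
\begin{equation}\label{close}
\text{each point of $[x,y]$ is the orthogonal projection of a point of $\alpha$ at distance $\le25\eps t$.}
\end{equation}

\emph{Step 2. Refinement.} To pass from $P_{k-1}$ to $P_k$, subdivide each edge with $|e|>\lambda_k$ by inserting the point of $\alpha_e$ that \eqref{close} assigns to its midpoint. The two new edges have lengths between $|e|/2$ and $2|e|/3$. By induction, all edges of $P_k$ have length at most $\lambda_k$, and those that are not edges of $P_0$ have length at least $\lambda_k/2$. Together with Step~1 this proves (P1). In particular, adjacent edges have length ratio at most $12$.

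Suppose that $e,e'$ are not adjacent and $\dist(e,e')<|e|/200$. Then $|e'|\le13|e|$ by (P1). So \eqref{close} gives $y\in\alpha_e$ and $y'\in\alpha_{e'}$ with $0<|y-y'|<|e|/100$. By Lemma~\ref{lem:fat}(ii), these points are joined by an arc of diameter less than $|e|/12$. But this arc contains $\alpha_{e''}$ for a neighbour $e''$ of $e$, which is a contradiction.

If $e,e'$ are adjacent and $|e'|\le|e|$, then the far endpoint of $e'$ lies on an edge not adjacent to $e$. Its distance from $e$ is therefore at least $|e|/200$, which gives the angle bound. This proves (P2).

\emph{Step 3. The isotopy.} Let $\mathrm{id}+f_k\colon P_k\to P_{k+1}$ fix the vertices, send the midpoints of subdivided edges to the new vertices, and be affine on half-edges. Then $|f_k|\le\lambda_k$, and $f_k$ is $50\eps$-Lipschitz on each edge. If $a\in e$ and $b$ lies on another edge, (P2) shows that $a$ is within $300|a-b|$ of an endpoint of $e$, where $f_k$ vanishes. The same holds for $b$. Hence $f_k$ is $\frac14$-Lipschitz on $P_k$.

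By Kirszbraun's theorem, followed by projection onto $B(0,\lambda_k)$, we extend $f_k$ to $\R^3$ with the same two bounds. Define homeomorphisms by $H_0=\mathrm{id}$ and $H_{k+\tau}=(\mathrm{id}+\tau f_k)\circ H_k$ for $0\le\tau\le1$. As $t\to\infty$, the maps $H_t$ converge uniformly to a map $H$ with $|H-H_k|\le3\lambda_k$. For $a\ne b$ and large $k$,
\[
|H(a)-H(b)|\ge(3/4)^k|a-b|-6(2/3)^k>0 .
\]
So $H$ is injective, continuous and proper, and hence is a homeomorphism of $\R^3$. Since $H_k(P_0)=P_k\to\Gamma$ in Hausdorff distance, we have $H(P_0)=\Gamma$.
\end{proof}

From now on let $p\ge3$ and $\M_p(\gamma)\le E$. Choose a maximal family of fat triples $\Delta_1,\dots,\Delta_N\in\Gamma^3$ for which the sets $U(\Delta_i)$ are disjoint. Let $D_i$ be the diameter of $\Delta_i$ and $z_i$ its first point. By Lemmas \ref{lem:cost} and \ref{lem:fat}(i), the family is finite and non-empty, and
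\begin{equation}\label{sumD}
\sum_iD_i^{3-p}\lesssim E .
\end{equation}
For any fat triple $\Delta\in\Gamma^3$ of diameter $D$, the set $U(\Delta)$ meets some $U(\Delta_i)$. For this index,
\begin{equation}\label{near}
D/2\le D_i\le2D,\qquad\dist(z_i,\Delta)\le D .
\end{equation}
Hence Proposition~\ref{prop:poly} applies to
\begin{equation}\label{d}
d(x)=\min_i\big(|x-z_i|+D_i\big).
\end{equation}
In particular, $\gamma$ is tame. Let $P=P_0$, so that $d\approx|e|$ on each edge $e$. By (P1) and (P2), the balls $B(x_e,|e|/500)$ are disjoint. So for every $o\in\R^3$ and $R>0$,
\begin{equation}\label{pack}
\sum\big\{|e|^3:\ x_e\in B(o,R),\ |e|\le R\big\}\lesssim R^3 .
\end{equation}
For a set $\G$ of edges of $P$, put
\[
X(\G)=\sum_{e,e'\in\G}\frac{|e||e'|}{(|x_e-x_{e'}|+|e|+|e'|)^2}.
\]

For $p=3$ the number of edges of $P$ is not controlled by $E$, because a tiny knot costs bounded energy but needs many scales to resolve. We therefore discard the long necks that lead to such knots. The bookkeeping is akin to the well-separated decompositions of \cite{CK}.

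\begin{lemma}[\textbf{Essential edges}]\label{lem:ess}
There is a set $\G$ of edges of $P$ such that
\[
\sum_{e\in\G}|e|^{3-p}\lesssim E,\qquad\seg[\gamma]\lesssim\#\G,\qquad\crs[\gamma]\lesssim X(\G).
\]
\end{lemma}
\begin{proof}
\emph{Step 1. The case $p>3$.} Let $\G$ consist of all edges. Assign to $e$ an index $i$ that realizes $d(x_e)$. Then $|x_e-z_i|+D_i\approx|e|$. By \eqref{pack}, each $i$ receives boundedly many edges in each dyadic range of lengths. Summing a geometric series and using \eqref{sumD} proves the first estimate. The second is clear, and the third is proved in Step~5. In Steps 2--4 we assume $p=3$, so that $N\lesssim E$.

\emph{Step 2. Necks.} Put $\delta_{ij}=|z_i-z_j|+D_j$. For a non-empty set $J\subset\{1,\dots,N\}$, let
\[
a_J=\max_{i,j\in J}\delta_{ij},\qquad b_J=\min\Big\{\diam\Gamma,\ \min_{i\in J,\,j\notin J}\delta_{ij}\Big\}.
\]
If $b_J\ge10^5a_J$, fix a centre $o_J\in\{z_i:i\in J\}$ and call
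\[
A_J=\{x:100a_J\le|x-o_J|\le b_J/100\}
\]
a \emph{neck}. Let $x\in A_J$ and $r=|x-o_J|$. Then $|x-z_j|+D_j$ lies in $[0.9r,1.1r]$ for $j\in J$, and is at least $9r$ for $j\notin J$. So $0.9r\le d(x)\le1.1r$, and $x$ determines $J$. In particular, different necks are disjoint.

We claim that each sphere $S=\partial B(o_J,r)$ in $A_J$ is crossed by $P$ in exactly two points. By \eqref{near}, a fat triple in $\Gamma\cap B(o_J,2r)$ of diameter at least $r$ would give $i\in J$ and $j$ with $r/2\le\delta_{ij}\le14r$. This is impossible. Since $\Gamma$ contains $o_J$ and meets $S$, \eqref{thin} shows that $\Gamma\cap B(o_J,2r)$ lies within $9\eps r$ of a line through $o_J$.

Edges that meet $S$ have lengths between $r/5000$ and $r/300$. So they lie within $9\eps r$ of this line and make angles less than $10^{-3}$ with it. Two points of $P\cap S$ near the same intersection point of the line with $S$ are at distance at most $20\eps r$. By (P2), they lie on one edge, or on two adjacent edges that do not fold back. The function $|x-o_J|$ is strictly monotone along these edges. Hence $P\cap S$ has at most two points, and $P$ crosses $S$ at each of them. By (P1), $P$ has vertices on both sides of $S$, which proves the claim.

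\emph{Step 3. Counting.} Let $\G$ consist of the edges that are not contained in the interior of a neck. We show that $\#\G\lesssim N$.

Renumber the $z_k$ so that each maximizes, among the remaining points, the distance $R_k$ to its predecessors, and put $R_1=\infty$. Then $R_k$ is non-increasing. For each $t>0$, every $z_i$ lies within distance $t$ of some $z_k$ with $R_k\ge t$.

Let $e\in\G$, $x=x_e$ and $d=d(x)$. By \eqref{pack}, only boundedly many edges have $1000d>\diam\Gamma$, and we ignore these. Put
\[
J=\{j:|x-z_j|+D_j\le1000d\}.
\]
If $a_J\le d/1000$, then $\big||x-z_i|-d\big|\le a_J$ for $i\in J$, and $b_J\ge998d$. Then $e$ would lie in the interior of the neck $A_J$. So $a_J>d/1000$, and there are $i,j\in J$ with $D_j\approx d$ or $|z_i-z_j|\approx d$.

In the second case, put $t=|z_i-z_j|/3$. The points $z_i,z_j$ lie within distance $t$ of two distinct points whose $R$-values are at least $t$. The later one, $z_k$, has $t\le R_k\le5t$. In both cases we have found an index $k$ such that $|x_e-z_k|\lesssim|e|$ and either $D_k\approx|e|$ or $R_k\approx|e|$. By \eqref{pack}, each $k$ serves boundedly many edges.

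\emph{Step 4. Cutting.} The boundary spheres of the necks are disjoint, and each is crossed twice by $P$. They exhibit $[\gamma]$ as a connected sum with one summand for each complementary region. The summand is obtained by closing up the part of $P$ in that region with an arc on each boundary sphere. The necks give trivial summands, since their two strands are radially monotone.

For any other region, push each closing arc into the adjacent neck. On a sphere of radius $r$, we can take it to be a polygonal arc with boundedly many segments, which follows a great circle and stays within distance $r/2$ of the sphere. Attach these segments to an edge of $P$ that meets the sphere. This edge belongs to $\G$, has length $\approx r$, and meets no other boundary sphere.

We have written $[\gamma]$ as a connected sum of polygons. Each of their segments $\sigma$ is attached to an edge $e\in\G$, with boundedly many segments for each edge, in such a way that
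\begin{equation}\label{attach}
\sigma\subset B(x_e,C|e|),\qquad d\approx|e|\ \text{ on }\sigma .
\end{equation}
The stick number is subadditive under connected sums \cite{ABGW}, so $\seg[\gamma]\lesssim\#\G$.

\emph{Step 5. Crossings.} For $p>3$, \eqref{attach} holds for $P$ itself with $\sigma=e$. For any $p\ge3$, let $\sigma,\sigma'$ be two segments of one polygon. Suppose they are attached to $e,e'$ with $|e|\le|e'|$, and put $t=\dist(\sigma,\sigma')$. Their projections in a random direction cross with probability at most $\min\{1,C|e||e'|/t^2\}$.

Since $d$ is $1$-Lipschitz, \eqref{attach} gives $|x_e-x_{e'}|+|e|+|e'|\lesssim t+|e|$. Whether $t\ge|e|$ or $t<|e|$, the probability is therefore at most a constant times the $(e,e')$-term of $X(\G)$. Summing over all pairs and using the subadditivity of the crossing number, we get $\crs[\gamma]\lesssim X(\G)$.
\end{proof}

For a half-open dyadic cube $Q$ of side $\ell=\ell(Q)$, let
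\[
\mu(Q)=\sum\{|e|:\ e\in\G,\ x_e\in Q,\ |e|\le\ell\}.
\]
Given a dyadic $\lambda\le\ell$, split $\mu(Q)=\mu'(Q)+\mu''(Q)$ into the contributions of the edges with $|e|\le\lambda$ and with $|e|>\lambda$. Then $\mu'(Q)$ is the sum of $\mu(Q')$ over the subcubes $Q'$ of side $\lambda$, and \eqref{pack} gives
\begin{equation}\label{mu2}
\mu''(Q)\lesssim\ell^3/\lambda^2 .
\end{equation}
The next lemma rests on an alternative familiar from the theory of curvature of measures (compare \cite{Leger}): mass either creates curvature or concentrates near a line.

\begin{lemma}[\textbf{Density estimate}]\label{lem:dens}
We have $\displaystyle \Sigma:=\sum_Q\mu(Q)^3\,\ell(Q)^{-p}\lesssim E$.
\end{lemma}
\begin{proof}
The sum is finite, because $P$ has finitely many edges. Split each $\mu(Q)$ at $\lambda=\ell/M$, where $M$ is a power of two to be chosen. By \eqref{mu2} and Lemma~\ref{lem:ess},
\[
\sum_Q\mu''(Q)^3\ell^{-p}\lesssim M^4\sum_Q\mu''(Q)\,\ell^{2-p}\lesssim M^4\sum_{e\in\G}|e|^{3-p}\lesssim M^4E .
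\]
For each edge counted in $\mu'(Q)$, spread the mass $|e|$ uniformly over $\alpha_e$. This gives a measure $\nu\le\Hm|_\Gamma$ of mass $\mu'(Q)$. The part of $\nu$ coming from a subcube $Q'$ lies within distance $4\lambda$ of $Q'$.

Suppose first that half of $\nu$ lies within distance $\lambda$ of some line. This mass comes from at most $C_1M$ subcubes, where $C_1$ is an absolute constant. H\"older's inequality gives
\[
\mu'(Q)^3\ell^{-p}\le8C_1^2M^{2-p}\sum_{Q'\subset Q}\mu(Q')^3\lambda^{-p}.
\]
Otherwise, for all $x\ne y$ in the support of $\nu$, half of $\nu$ consists of points $z$ with $\dist(z,xy)\ge\lambda$. For these points $\kappa(x,y,z)\gtrsim1/(M\ell)$ by \eqref{kappa}. Hence
\[
\mu'(Q)^3\ell^{-p}\lesssim M^p\int_{T_Q}\kappa^p,
\]
where $T_Q$ is the set of triples in $\Gamma^3$ that lie within distance $4\ell$ of $Q$ and have diameter at least $\ell/M$. Each triple belongs to at most $C(M)$ of the sets $T_Q$.

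Since $\mu^3\le4\mu'^3+4\mu''^3$, we obtain $\Sigma\le32C_1^2M^{2-p}\Sigma+C(M,p)E$. As $p\ge3$, it suffices to fix $M\ge64C_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cr}]
We may assume that $E$ is large. Put $\ell_0=E^{-1/(p-2)}$.

\emph{Step 1. Stick number.} Since $\sum|e|\le1$, H\"older's inequality and Lemma~\ref{lem:ess} give
\[
\seg[\gamma]\lesssim\#\G\le\Big(\sum_{e\in\G}|e|^{3-p}\Big)^{1/(p-2)}\lesssim1/\ell_0 .
\]

\emph{Step 2. Crossing number.} Summing over the cubes of a fixed dyadic side $\ell$, put
\[
m_\ell=\sum\mu(Q),\qquad X_\ell=\ell^{-2}\sum\mu(Q)^2,\qquad E_\ell=\ell^{-p}\sum\mu(Q)^3 .
\]
Given $e,e'\in\G$, let $\ell$ be the least dyadic number that is at least $|x_e-x_{e'}|+|e|+|e'|$. The two edges are counted in equal or touching cubes of side $\ell$. Hence $\crs[\gamma]\lesssim X(\G)\lesssim\sum_\ell X_\ell$. We also know that
\[
m_\ell\le1,\qquad\sum_\ell m_\ell/\ell\le2\,\#\G\lesssim1/\ell_0,\qquad\sum_\ell E_\ell\lesssim E,
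\]
and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{two}
X_\ell\le\min\big\{\ell^{-2},\ (m_\ell E_\ell)^{1/2}\ell^{p/2-2}\big\}.
\end{equation}

Let $3\le p\le4$. The scales $\ell\le\ell_0$ contribute at most
\[
\ell_0^{(p-3)/2}\sum_\ell(m_\ell/\ell)^{1/2}E_\ell^{1/2}\lesssim(E\ell_0^{p-4})^{1/2}=1/\ell_0 .
\]
If $p<4$, the larger scales contribute $\lesssim E^{1/2}\ell_0^{p/2-2}=1/\ell_0$. If $p=4$, they contribute $\lesssim1+\sum_{\ell_0<\ell\le1}E_\ell^{1/2}\lesssim(E\log E)^{1/2}$.

Let $4<p<6$. Use the first bound in \eqref{two} for $\ell>E^{-1/p}$ and the second for the other scales. The total is $\lesssim E^{2/p}$.

Let $p\ge6$. Fix a dyadic $\lambda$, and split $\mu(Q)$ at $\lambda$ for all cubes of side $\ell\ge\lambda$. By \eqref{mu2}, $\sum\mu''(Q)^2\lesssim\ell^3\lambda^{-2}$. Each $Q$ has $(\ell/\lambda)^3$ subcubes, so
\[
\sum\mu'(Q)^2\le\Big(\sum\mu'(Q)^3\Big)^{1/2}\le\big((\ell/\lambda)^6\lambda^pE_\lambda\big)^{1/2}.
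\]
Thus $X_\ell\lesssim\min\{\theta\ell,\ell^{-2}\}$ for $\ell\ge\lambda$, where $\theta=\lambda^{-2}+(\lambda^{p-6}E_\lambda)^{1/2}$. Using \eqref{two} for $\ell<\lambda$, we find
\[
\sum_\ell X_\ell\lesssim\theta^{2/3}+E^{1/2}\lambda^{p/2-2}.
\]
For $p>6$, take $\lambda\approx\ell_0$. Then $\theta\lesssim\ell_0^{-2}$, and the sum is $\lesssim\ell_0^{-4/3}$. For $p=6$, there are $\approx\log E$ dyadic numbers in $[E^{-0.24},E^{-0.2}]$, so one of them satisfies $E_\lambda\lesssim E/\log E$. For this choice the sum is $\lesssim(E/\log E)^{1/3}+E^{0.3}$. All upper bounds are now proved.

\emph{Step 3. Sharpness.} Suppose that a loop has thickness at least $\tau$, that is, $\kappa\le1/\tau$. By \eqref{kappa}, $\kappa\le2/\max\{\tau,D\}$, and therefore
\begin{equation}\label{upper}
\M_p(\gamma)\lesssim\int_\tau^\infty\sup_x\Hm\big(\Gamma\cap B(x,r)\big)^2\,\frac{dr}{r^{p+1}}.
\end{equation}

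First, insert $n$ copies of a fixed trefoil arc, scaled by $\approx1/n$, one after another into a straight piece of a fixed smooth unknot. Normalize the length to one. Then $\tau\approx1/n$ and $\Hm(\Gamma\cap B(x,r))\lesssim r$, so \eqref{upper} gives $\M_p\lesssim n^{p-2}$. This knot has genus $n$ and bridge number $n+1$ \cite{Schubert}. Its crossing number and stick number are thus at least $n$. This proves sharpness of the stick number bound for all $p$, and of the crossing number bound for $p<4$. For $p=4$ it gives $E^{1/2}$.

Second, by \cite{Buck,CKS} there are knots of length one with crossing numbers $n\to\infty$ and thickness at least $\tau\approx n^{-3/4}$. Comparing volumes with the embedded tube of radius $\tau$ gives $\Hm(\Gamma\cap B(x,r))\lesssim\min\{1,r^3/\tau^2\}$ for $r\ge\tau$. So \eqref{upper} yields
\[
\M_p\lesssim\begin{cases}\tau^{-2p/3}\approx n^{p/2}&\text{if }p<6,\\ \tau^{-4}\log(1/\tau)\approx n^3\log n&\text{if }p=6,\\ \tau^{2-p}\approx n^{3(p-2)/4}&\text{if }p>6.\end{cases}
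\]
These match the remaining three bounds.
\end{proof}

\end{document}
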